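\documentclass[a4paper,11pt]{article}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\mathsf e}
\newcommand{\M}{\mathsf M}
\newcommand{\m}{\mathfrak m}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\fB}{\mathfrak B}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of the ultraviolet bounds for lattice massive QED$_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fabbri, Mastropietro and Renzi proved that the ultraviolet effective action of
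massive QED$_2$ with Wilson fermions obeys dimensional bounds, for a range of
couplings independent of the lattice spacing and of the fermion mass. We give
a short proof of their theorem. We switch on the boson propagator through a
proper-time parameter, in which the effective potential solves a heat
equation. This equation loses analyticity radius in the external current
source, and one fermionic integration step restores it. A single induction on
a single norm then controls all kernels, with no auxiliary sources, no
Gallavotti--Nicol\`o trees and no diagrammatic analysis of the interacting
theory. Several of the bounds come out sharper.
\end{abstract}

\tableofcontents

\section{Introduction and main result}

\emph{Massive QED$_2$}, also known as the Sommerfield model \cite{Som}, couples
a Dirac fermion of mass $m$ and charge $\e$ to a vector field of mass $M$ on
the Euclidean plane. It is formally given by the action
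\begin{equation}
\int d^2x\,\Big(\frac14\sum_{\mu,\nu}F_{\mu\nu}^2+\frac{M^2}2\sum_\mu A_\mu^2
+\sum_\mu\bar\psi\gamma_\mu(\partial_\mu+i\e A_\mu)\psi+m\bar\psi\psi\Big).
\end{equation}
Wilson's discretization with mesh $a$ keeps the current exactly conserved, at
the price of an interaction which is exponential in $A$. The ultraviolet
problem is to integrate the boson, together with the fermion modes between $M$
and $a^{-1}$, with bounds uniform in $a$ and in the volume. It was solved by
Fabbri, Mastropietro and Renzi \cite[Theorem 1.2]{FMR}. The purpose of this
paper is to give a simpler proof of their theorem.

\subsection{Previous results}

\paragraph{Momentum cut-offs.}
Lesniewski \cite{L87} constructed the Yukawa$_2$ effective action by
integrating the boson first. This leaves a non-local quartic interaction, and
the non-locality improves the bounds for the relevant and marginal kernels.
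The idea was developed for vector interactions in \cite{M07,BFM09,F10}, where
the improvement comes from Schwinger--Dyson identities which expose a boson
line in each such kernel.

\paragraph{Lattice cut-offs.}
On the lattice the boson integral produces fermionic monomials of every degree
\cite{M23}. Those of degree at most four were treated in \cite{M22}. The full
interaction is treated in \cite{FMR}, which is the work closest to ours and, to
our knowledge, contains the only earlier proof of Theorem \ref{thm:main}. There
the Schwinger--Dyson identities are closed by means of three infinite families
of auxiliary sources. The resulting diagrams are estimated one at a time, for
each relevant or marginal kernel, and fed into a Gallavotti--Nicol\`o
expansion. The later work \cite{BMP} concerns anomaly cancellation at fixed
lattice spacing.

\paragraph{Flow equations.}
Differentiating an effective potential with respect to a covariance is
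Polchinski's method \cite{P84}. Brydges and Kennedy \cite{BK} used it
non-perturbatively for exponentials of a Gaussian field, and the lattice
proper-time version appears in \cite{BB}. Flows in the \emph{fermionic}
covariance are studied in \cite{D24,KMS,OS}. We use a flow only for the boson.
The fermions are integrated in discrete steps, using the determinant bounds of
\cite{GK,L87} in the form given by Salmhofer and Wieczerkowski \cite{SW}.

\subsection{The lattice model}

We use the model of \cite{FMR}, with the Wilson and gauge-fixing parameters
equal to $1$ as in their theorem. Let $a=2^{-N}$, $L\in a\mathbb N$,
$\Lambda=a\mathbb Z^2/L\mathbb Z^2$ and
$\Lambda^*=\frac{2\pi}L\mathbb Z^2\cap(-\frac\pi a,\frac\pi a]^2$. We write
$\int dx=a^2\sum_{x\in\Lambda}$ and $\int dk=L^{-2}\sum_{k\in\Lambda^*}$.
Functions of $k$ are extended periodically, and $|x|$, $|k|$ are torus
distances from the origin. A \emph{link} is a pair $\ell=(x,\mu)$ with
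$\mu\in\{0,1\}$, and an \emph{oriented link} is $b=(\ell,\epsilon)$ with
$\epsilon=\pm$. Integrals over such labels include the sums over the discrete
indices. A functional derivative is $a^{-2}$ times the partial derivative.

Let $\gamma_0=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$,
$\gamma_1=\left(\begin{smallmatrix}0&-i\\i&0\end{smallmatrix}\right)$,
$\gamma_5=i\gamma_0\gamma_1$ and $\slashed s=\sum_\mu\gamma_\mu s_\mu$. With
$\sigma_\mu(k)=ia^{-1}(e^{-iak_\mu}-1)$, the Wilson--Dirac operator with bare
mass $m_N$ has symbol
\begin{equation}
D(k)=-i\slashed s(k)+\mathsf m(k),\qquad s_\mu(k)=a^{-1}\sin(ak_\mu),\qquad
\mathsf m(k)=m_N+\tfrac a2|\sigma(k)|^2 .
\end{equation}
The boson $A_\ell$ is a centred real Gaussian field, with expectation
$\mathbb E$ and covariance $\delta_{\mu\mu'}g^A(x-x')$, where
$g^A(x)=\int dk\,e^{-ikx}(|\sigma(k)|^2+M^2)^{-1}$. As a kernel on oriented
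links, $g^A$ means $\epsilon\epsilon'\delta_{\mu\mu'}g^A(x-x')$.

The fermion consists of Grassmann spinors $\psi^+_x$ (rows) and $\psi^-_x$
(columns). It enters through the bilinears
\begin{equation}\label{eq:O}
\begin{gathered}
O_{x,\mu,+}=\tfrac12\psi^+_x(\gamma_\mu-1)\psi^-_{x+ae_\mu},\qquad
O_{x,\mu,-}=-\tfrac12\psi^+_{x+ae_\mu}(\gamma_\mu+1)\psi^-_x,\\
O_{5;x,\mu,\epsilon}=\tfrac\epsilon2Z^5_N\,\psi^+_x\gamma_\mu\gamma_5\psi^-_x .
\end{gathered}
\end{equation}
Here $Z^5_N$ depends continuously on $\e$, equals $1$ at $\e=0$, and satisfies
$|Z^5_N-1|\le\frac12$. The sources are two real fields $J_\ell,B_\ell$ and a
Grassmann field $\varphi^\pm$. We put $\lambda=\e^2$ and
\[
G_b(J)=a^{-1}(e^{i\epsilon a\e J_\ell}-1),\qquad B_b=i\epsilon\e B_\ell,\qquad
(\varphi,\psi)=\int dx\,(\varphi^+_x\psi^-_x+\psi^+_x\varphi^-_x).
\]

\subsection{The ultraviolet integration}

Let $h^*=\lfloor\log_2M\rfloor$ and $\M=2^{h^*}$. Fix a non-increasing function
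$\chi$ which equals $1$ on $[0,\frac12]$, vanishes on $[1,\infty)$ and is of
Gevrey class 2, that is $\sup|\chi^{(n)}|\le C^{n+1}n!^2$. Let $P_g$ be the
Grassmann Gaussian integration with propagator
$g(x)=\int dk\,e^{-ikx}\hat g(k)$, where
$\hat g(k)=(1-\chi(|k|/\M))D(k)^{-1}$. The ultraviolet effective action is
\begin{equation}\label{eq:W}
\cW=-\log\int P_g(d\zeta)\,\mathbb E\,
e^{-\int db\,[G_b(A+J)O_b(\psi+\zeta)+B_bO_{5;b}(\psi+\zeta)]-(\varphi,\psi+\zeta)} .
\end{equation}
Since $1+aG_b(A+J)=(1+aG_b(J))e^{i\epsilon a\e A_\ell}$, this is a power series
in $\psi$, $\varphi$, $G_b=G_b(J)$ and $B_b$. As in \cite{FMR}, the $G_b$ and
$B_b$ are regarded as independent variables, and we write
\begin{equation}
\cW=L^2\mathcal F+\sum\int W_{q,q';\tilde q,\tilde q';p;p'}\,
(\psi^+)^q(\psi^-)^{q'}(\varphi^+)^{\tilde q}(\varphi^-)^{\tilde q'}G^pB^{p'} .
\end{equation}
The sum is over non-constant terms with $q+\tilde q=q'+\tilde q'$. Each field
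has its own integrated label, and the kernels are symmetric or antisymmetric
within each group of labels. Their norm is
\begin{equation}\label{eq:norm}
\|W\|=L^{-2}\int|W|\,w(S),\qquad w(S)=e^{\frac\kappa2\sqrt{\M\diam S}},
\end{equation}
where $S$ is the set of sites occurring in the labels. The number $\kappa>0$
may be any decay rate for which the single-scale bound \eqref{eq:gdecay} holds;
this covers the choice made in \cite{FMR}.

Finally, with all derivatives evaluated at zero fields, let
\begin{equation}
\hat S_{ss'}(k)=\int dx\,e^{ikx}
\frac{\delta^2\cW}{\delta\varphi^+_{x,s}\delta\varphi^-_{0,s'}},\qquad
\hat\Sigma_{\mu\nu}(p)=\int dx\,e^{-ipx}
\frac{\delta^2\cW}{\delta J_{x,\mu}\delta J_{0,\nu}},
\end{equation}
and define $\hat\Sigma_{5;\mu\nu}$ like $\hat\Sigma_{\mu\nu}$, with $B_{0,\nu}$
in place of $J_{0,\nu}$. Let $\varepsilon_{\mu\nu}$ be antisymmetric, with
$\varepsilon_{01}=1$.

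\begin{theorem}\label{thm:main}
There are $\lambda_\star,C_\star>0$ such that the following holds whenever
$N\ge h^*+1$, $L\ge\M^{-1}$, $|m_N|<\M$ and
$\bar\lambda:=\M^{-2}\lambda\in[0,\lambda_\star]$.
\begin{enumerate}
\item Let $2n=q+q'+\tilde q+\tilde q'$ and
$D_{sc}=2-\frac12(q+q')-\frac32(\tilde q+\tilde q')-p-p'$. If $n>0$ or
$p+p'>2$, then
\begin{equation}\label{eq:main1}
\|W_{q,q';\tilde q,\tilde q';p;p'}\|\le\M^{D_{sc}}\times
\begin{cases}
C_\star\bar\lambda^{\max\{1,\frac25q\}}&\text{if }\tilde q=\tilde q'=p=p'=0,\\
C_\star^{1+p+p'+\tilde q+\tilde q'}\bar\lambda^{\frac18\max\{2n-2,0\}}&\text{otherwise.}
\end{cases}
\end{equation}
The remaining terms satisfy
\begin{gather}
|\mathcal F|\le C_\star\bar\lambda2^{2N},\qquad W_{0,0;0,0;0;1}=0,\qquad
\|W_{0,0;0,0;1;0}\|\le C_\star2^N,\label{eq:main2}\\
\|g^A*W_{0,0;0,0;2;0}\|,\ \|g^A*W_{0,0;0,0;1;1}\|\le C_\star\M^{-2},\qquad
\|W_{0,0;0,0;0;2}\|\le C_\star(N-h^*),\label{eq:main3}
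\end{gather}
where the convolution acts on a $G$ label.
\item For all $k,p\in\Lambda^*$,
\begin{gather}
|\hat S_{ss'}(k)-\hat g_{ss'}(k)|\le\frac{C_\star\M^{-1}\lambda}{\M^2+|k|^2},
\label{eq:main4}\\
|\hat\Sigma_{\mu\nu}(p)-\lambda\fB_{\mu\nu}(p)|,\
|\hat\Sigma_{5;\mu\nu}(p)-\lambda\fB_{5;\mu\nu}(p)|\le C_\star\M^{-1}\lambda^{3/2}.
\label{eq:main5}
\end{gather}
Here $\fB,\fB_5$ are the one-loop functions \eqref{eq:B}, \eqref{eq:B5}. For
$p\in(-\frac\pi a,\frac\pi a]^2\setminus\{0\}$ they satisfy
\begin{align}
\lim_{M\to0^+}\lim_{m_N\to0}\lim_{L\to\infty}\fB_{\mu\nu}(p)
&=\frac1\pi\Big(\delta_{\mu\nu}-\frac{p_\mu p_\nu}{|p|^2}\Big)+R_{\mu\nu}(p),
\label{eq:main6}\\
\lim_{M\to0^+}\lim_{m_N\to0}\lim_{L\to\infty}\fB_{5;\mu\nu}(p)
&=\frac i\pi\Big(\varepsilon_{\nu\mu}-\sum_\alpha\varepsilon_{\nu\alpha}
\frac{p_\mu p_\alpha}{|p|^2}\Big)+R_{5;\mu\nu}(p),\label{eq:main7}
\end{align}
with $|R_{\mu\nu}(p)|,|R_{5;\mu\nu}(p)|\le C_\star(a|p|)^{1/2}$.
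\end{enumerate}
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item[\textbf{1)}] This is \cite[Theorem 1.2]{FMR}, with their $N_\star$ equal
to $1$ and without their restriction $|p|\le\M$ in \eqref{eq:main5}. The
infrared consequences which \cite{FMR} draws from it, using earlier papers, are
not discussed here.
\item[\textbf{2)}] The proof gives more. At fixed $Z^5_N$ the kernels are
analytic in $\lambda$ for $|\lambda|<\lambda_\star\M^2$. A kernel with $2n\ge4$
fermionic legs is of order $\bar\lambda^{n-1}$. Moreover
$|\mathcal F|\le C\lambda(N-h^*)^2$, and the error in \eqref{eq:main5} is at
most $C\M^{-2}\lambda^2$.
\item[\textbf{3)}] The function $\fB_5$ contains the factor $Z^5_N$. This
factor tends to $1$ in \eqref{eq:main7}, because $\e^2\le\lambda_\star M^2$. If
it is held fixed instead, it multiplies the right-hand side.
\end{itemize}
\end{remark}

\subsection{Sketch of the proof}

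Take $\M=1$. Let $V_{h,t}$ be the potential obtained by integrating the
fermions of momentum above $2^h$ and the bosons of proper time below $t$. Then
$V_{h,0}$ is an explicit free-field expression, and $V_{0,\infty}$ is $\cW$ at
$\varphi=0$. We measure $V_{h,t}-V_{h,0}$ in one analytic norm, in which $\psi$
has size $2^{h/2}$ and $G,B$ have size $2^h$. Three facts control it.
\begin{itemize}
\item[\textbf{a)}] Shifting $A$ is the same as shifting $J$, so $V_{h,t}$
solves a heat equation in $J$. The two $J$-derivatives can be bounded by
Cauchy estimates, because $V_{h,t}$ inherits from $V_{h+1,t}$ a radius in $G$
twice as large as the one needed at scale $h$.
\item[\textbf{b)}] For $t<1$ the heat equation is efficient at the scale $j$
with $4^j\approx1/t$. There it gives $\partial_tV_{j,t}=O(\lambda t^{-1/8})$.
The small loss comes from the free bubble.
\item[\textbf{c)}] A fermionic step enlarges any perturbation by a factor at
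most $2^{3/2}$, since no non-constant monomial has scaling dimension above $1$.
\end{itemize}
Going down from scale $j$ to scale $h$ therefore costs $t^{-3/4}$, and
$\partial_tV_{h,t}=O(\lambda t^{-7/8})$. This is integrable at $t=0$, which
closes the induction. Relevant, marginal and irrelevant terms of the
interaction are never separated. This combination of the two flows is the new
ingredient. The only substantial result that we quote is the single-scale
determinant bound stated in Section \ref{sec:step}.

\paragraph{Organization of the paper.}
Section \ref{sec:multi} defines $V_{h,t}$ and the norms, and estimates one
fermionic step. Section \ref{sec:bounds} contains the induction, and Section
\ref{sec:proof} deduces Theorem \ref{thm:main}. The appendices concern free
fields only: Appendix \ref{app:prop} bounds the propagators, and Appendix
\ref{app:bubble} computes the limits \eqref{eq:main6}, \eqref{eq:main7}.

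\section{The fermionic multiscale}\label{sec:multi}

Multiply lengths by $\M$, and divide $\psi,\varphi,G_b,B_b$ by
$\M^{1/2},\M^{3/2},\M,\M$ respectively. This replaces $(N,L,M,m_N,\lambda)$ by
$(N-h^*,\M L,M/\M,m_N/\M,\bar\lambda)$, and
\eqref{eq:main1}--\eqref{eq:main5} are covariant under this change. So, except
in Appendix \ref{app:bubble}, we assume
\[
\M=1,\qquad 1\le M<2,\qquad N\ge1,\qquad L\ge1,\qquad |m_N|<1 .
\]
We keep $Z^5_N$ fixed and allow $\lambda$ to be complex, with $|\lambda|\le1$.
Constants $C,c>0$ depend only on $\chi$ and $\kappa$. For a function $f$ on
$\Lambda$ we write $\|f\|=\int dx\,|f(x)|w(x)$, where
$w(x)=e^{\frac\kappa2\sqrt{|x|}}$. For matrices, $|\cdot|$ is the operator
norm.

\subsection{Multiscale decomposition}

Let $\hat g_h(k)=(1-\chi(2^{-h}|k|))D(k)^{-1}$ for $0\le h<N$, and let $g_N=0$.
Thus $g_0=g$. The single-scale propagators are $g^{(h)}=g_{h-1}-g_h$, for
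$1\le h\le N$. For the boson we put
\[
H_t(x)=\int dk\,e^{-ikx-t(|\sigma(k)|^2+M^2)},\qquad g^A_t=\int_0^tH_s\,ds,
\qquad\theta_t=\max\{1,t^{-1}\}.
\]
Then $g^A_\infty=g^A$ and $H_t=H_{t/2}*H_{t/2}$. On links we set
$H_t(\ell,\ell')=\delta_{\mu\mu'}H_t(x-x')$.

A propagator has \emph{Gram constant} $\Gamma$ if its entries are scalar
products $\langle u_{x,s},u'_{y,s'}\rangle$ of vectors of length at most
$\Gamma$ in a Hilbert space. The following standard estimates are proved in
Appendix \ref{app:prop}.

\begin{lemma}\label{lem:prop}
We have $|D(k)^{-1}|\le C/|k|$. The propagator $g^{(h)}$ has Gram constant
$C2^{h/2}$, and for some $\kappa>0$ depending only on $\chi$,
\begin{equation}\label{eq:gdecay}
|g^{(h)}(x)|\le C2^he^{-\kappa\sqrt{2^h|x|}} .
\end{equation}
The kernel $H_t$ is non-negative and, whatever the value of $\kappa$,
\begin{gather}
\|H_t\|_{L^\infty}\le Ce^{-t}\min\{4^N,\theta_t\},\qquad\|H_t\|\le Ce^{-t/2},
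\label{eq:H1}\\
\|H_t(\cdot-y)-H_t\|\le Ce^{-t/2}\,t^{-1/16}|y|^{1/8}w(y).\label{eq:H2}
\end{gather}
\end{lemma}

We set $\varphi=0$ until Section \ref{sec:proof}, and write $X=(X_\beta)$ for
the collection of all the $G_b$ and $B_b$. Let
\[
z_b=-a^{-1}(1+aG_b)O_b,\qquad
u_t(b,b')=\lambda a^2\epsilon\epsilon'\delta_{\mu\mu'}g^A_t(x-x').
\]
For $t\in[0,\infty]$ and $0\le h\le N$ define
\begin{equation}\label{eq:Z}
\begin{split}
Z_{N,t}(\psi,X)&=e^{\int db\,(a^{-1}O_b-B_bO_{5;b})}\sum_{n\ge0}\frac1{n!}
\int db_1\cdots db_n\,z_{b_1}\cdots z_{b_n}\,e^{-\frac12\sum_{i,j}u_t(b_i,b_j)},\\
Z_{h,t}(\psi,X)&=\int P_{g_h}(d\zeta)\,Z_{N,t}(\psi+\zeta,X).
\end{split}
\end{equation}
All sums are finite by nilpotency. Hence $Z_{h,t}$ is a polynomial in
$(\psi,X)$, entire in $\lambda$, continuous in $t\in[0,\infty]$ and smooth for
$t<\infty$. For $\lambda\ge0$ the last factor in the first line is the average
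of $\prod_je^{i\epsilon_ja\e A_{\ell_j}}$ with covariance $g^A_t$. Therefore
$Z_{0,\infty}=e^{-\cW}$ at $\varphi=0$. We shall study
\[
V_{h,t}=-\log Z_{h,t},\qquad U_{h,t}=V_{h,t}-V_{h,0}.
\]
The existence of the logarithm is part of Theorem \ref{thm:ind} below.

On functions of $G(J)$ we have $\delta/\delta J_\ell=\e\,\partial_\ell$, where
\begin{equation}\label{eq:d}
\partial_\ell=\sum_{\epsilon=\pm}i\epsilon\,(1+aG_{\ell,\epsilon})
\frac\delta{\delta G_{\ell,\epsilon}} .
\end{equation}

\begin{lemma}\label{lem:heat}
Wherever the constant term of $Z_{h,t}$ is non-zero, $V=V_{h,t}$ satisfies
\begin{equation}\label{eq:heat}
\partial_tV=\frac\lambda2\int d\ell\,d\ell'\,H_t(\ell,\ell')\,
\partial_\ell\partial_{\ell'}V-\frac\lambda2\int d\ell\,(H_{t/2}*\partial V)_\ell^2 .
\end{equation}
Moreover, at $\psi=0$ the part of $V$ linear in $X$ has the form
\begin{equation}\label{eq:tad}
\sum_\mu\tau_\mu\int dx\,(G_{x,\mu,+}+G_{x,\mu,-}),\qquad\tau_\mu\in\mathbb C .
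\end{equation}
In particular $\partial_\ell V$ has no constant term.
\end{lemma}

\begin{proof}
We have $\partial_\ell z_{\ell',\epsilon}
=i\epsilon a^{-1}\delta_{\ell\ell'}z_{\ell',\epsilon}$. So the operator
$\frac\lambda2\int H_t\,\partial\partial$ multiplies $z_{b_1}\cdots z_{b_n}$ by
$-\frac12\sum_{i,j}\partial_tu_t(b_i,b_j)$. It commutes with the fermionic
integration, hence
$\partial_tZ_{h,t}=\frac\lambda2\int H_t\,\partial\partial Z_{h,t}$. This is
\eqref{eq:heat}.

For the second claim consider the rotation by $\pi$,
\[
\psi^-_x\mapsto\gamma_5\psi^-_{-x},\quad\psi^+_x\mapsto\psi^+_{-x}\gamma_5,\quad
G_b\mapsto G_{b^*},\quad B_{x,\mu,\epsilon}\mapsto-B_{-x,\mu,\epsilon},
\]
where $(x,\mu,\epsilon)^*=(-x-ae_\mu,\mu,-\epsilon)$. Since
$\gamma_5\gamma_\mu\gamma_5=-\gamma_\mu$, it sends $O_b$ to $O_{b^*}$ and
$O_{5;x,\mu,\epsilon}$ to $-O_{5;-x,\mu,\epsilon}$. Also
$u_t(b^*,b'^*)=u_t(b,b')$ and $\gamma_5g_h(-x)\gamma_5=g_h(x)$. So $Z_{h,t}$ is
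invariant. Together with translation invariance this gives \eqref{eq:tad}.
\end{proof}

\subsection{Norms}

A \emph{functional} is a translation invariant formal power series in
$(\psi,X)$, even in $\psi$. Write it as a sum over distinct monomials,
$F=\sum_\m F_\m\m$, and put
\begin{equation}\label{eq:fnorm}
|F|_{\rho,r}=L^{-2}\sum_\m|F_\m|\,w(\m)\,\rho^{\deg_\psi\m}\,r^{\deg_X\m}.
\end{equation}
Here $w(\m)$ is the weight of the set of sites of $\m$, and the empty monomial
has weight $1$. Thus \eqref{eq:fnorm} is the sum of the kernel norms
\eqref{eq:norm}, with a factor $\rho$ or $r$ for each leg.

We use the same notation for translation covariant families such as
$\partial_\ell F$ and $\partial_\ell\partial_{\ell'}F$. In that case the marked
links are also integrated in \eqref{eq:fnorm}, and their sites are included in
the weight. We write $F^\circ$ for $F$ without its constant term, and
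$F^\psi=F-F|_{\psi=0}$. Two elementary estimates will be used.

\paragraph{Gluing.}
Let $S_1,\dots,S_s\subset\Lambda$ and let $T$ be a tree on $\{1,\dots,s\}$. For
each edge $e=\{i,j\}$ fix a function $f_e$ and points $x_e\in S_i$,
$x'_e\in S_j$. The square root is subadditive, so integrating from the leaves
gives
\begin{equation}\label{eq:glue}
L^{-2}\!\int dy_1\cdots dy_s\,w\Big(\bigcup_i(S_i+y_i)\Big)
\prod_{e\in T}|f_e(x_e+y_i-x'_e-y_j)|\le\prod_iw(S_i)\prod_{e\in T}\|f_e\| .
\end{equation}
In a translation invariant sum, each monomial can be replaced by the average of
its translates. So when functionals are joined along a tree, the norm of the
result is at most the product of their norms and of the norms of the lines. In
the same way, $|f*F|_{\rho,r}\le\|f\|\,|F|_{\rho,r}$ and
$|\int d\ell\,F_\ell^2|_{\rho,r}\le|F|_{\rho,r}^2$ for a family $F_\ell$.

\paragraph{Cauchy estimate.}
The operator $\partial$ replaces one factor $G_b$ of a monomial by
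$\pm i(1+aG_b)$ and marks its link. The set of sites does not change. Hence,
for $r<r'$ and for functionals or families,
\begin{equation}\label{eq:cauchy}
|\partial F|_{\rho,r}\le(1+ar)\frac{d}{dr}|F|_{\rho,r}
\le\frac{1+ar}{r'-r}\,|F^\circ|_{\rho,r'} .
\end{equation}

By Lemma \ref{lem:prop} we can fix $K\ge1$ such that $g^{(h)}$ has Gram
constant $K2^{h/2}$ and $\|g^{(h)}\|\le K^22^{-h}$. Let
$\rho_h=100K2^{h/2}$ and $r_h=r_02^h$, where $r_0\in(0,\frac12]$ will be fixed
in Lemma \ref{lem:free}. The seminorms at scale $h$ are
\begin{equation}
\|F\|_{(h)}=4^{-h}|F^\circ|_{\rho_h,r_h},\qquad
\|F\|^+_{(h)}=4^{-h}|F^\circ|_{\rho_h,2r_h}.
\end{equation}

\subsection{Bounds for one fermionic step}\label{sec:step}

The truncated expectation at scale $h$ is
\[
\cE^T_h(F_1;\dots;F_s)=\frac{\partial^s}{\partial y_1\cdots\partial y_s}
\log\int P_{g^{(h)}}(d\zeta)\,e^{\sum_iy_iF_i(\psi+\zeta,X)}\Big|_{y=0}.
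\]
We quote the following consequence of the Brydges--Battle--Federbush formula
and Gram's inequality; see \cite[Sect.~3.4]{SW} and \cite{L87}.

\medskip\noindent\textbf{Determinant bound.}
\emph{Suppose that the propagator has Gram constant $\Gamma$. The truncated
expectation of even monomials $\m_1,\dots,\m_s$ is a sum of terms indexed by:}
\begin{itemize}
\item[(i)] \emph{a tree $T$ on $\{1,\dots,s\}$;}
\item[(ii)] \emph{for each edge $\{i,j\}$ of $T$, a pair of Grassmann factors,
one in $\m_i$ and one in $\m_j$, with no factor used twice;}
\item[(iii)] \emph{a subset $Q$ of the other Grassmann factors.}
\end{itemize}
\emph{Each term is the product of the factors not selected in} (ii) \emph{or}
(iii)\emph{, times a number. The modulus of this number is at most
$\Gamma^{|Q|}$ times the product of the moduli of the propagators of the
pairs.}
\medskip

The fermionic step and its derivative are
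\[
\cR_h(F)=\sum_{s\ge1}\frac{(-1)^{s-1}}{s!}\cE^T_h(\underbrace{F;\dots;F}_s),\qquad
\cR'_h(F)Y=\sum_{s\ge0}\frac{(-1)^s}{s!}\cE^T_h(Y;\underbrace{F;\dots;F}_s).
\]

\begin{lemma}\label{lem:step}
On the set $\|F^\psi\|_{(h)}<1$, each coefficient of $\cR_h(F)$ is an analytic
function of finitely many coefficients of $F$, and
$e^{-\cR_h(F)}=\int P_{g^{(h)}}(d\zeta)\,e^{-F(\psi+\zeta,X)}$. If
$\|F^\psi\|_{(h)}\le\frac15$, then
\begin{equation}\label{eq:step}
\|\cR'_h(F)Y\|^+_{(h-1)}\le5\,\|Y\|_{(h)},\qquad
\|\cR'_h(F)Y\|_{(h-1)}\le2^{3/2}\,\|Y\|_{(h)} .
\end{equation}
\end{lemma}

\begin{proof}
We first sum over trees, as in \cite[Theorem 1]{SW}. Let $\Gamma=K2^{h/2}$,
$\rho=\rho_{h-1}$, $r\le r_h$ and $\phi_i(u)=|F_i|_{u,r}$. Note that
$\|g^{(h)}\|\le4^{-h}\Gamma^2$ and $\rho+3\Gamma\le\frac34\rho_h$.

Consider a monomial with $n$ Grassmann factors at a vertex of $T$ of degree
$d$. There are $n!/(n-d)!$ choices in (ii), and the sum (iii) contributes
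$(\rho+\Gamma)^{n-d}$. There are $(s-2)!/\prod_i(d_i-1)!$ trees with degrees
$d_1,\dots,d_s$, and $\sum_id_i=2(s-1)$. So for $s\ge2$, by \eqref{eq:glue},
\begin{align*}
|\cE^T_h(F_1;\dots;F_s)|_{\rho,r}
&\le\|g^{(h)}\|^{s-1}\sum_T\prod_i\phi_i^{(d_i)}(\rho+\Gamma)\\
&\le(s-2)!\,4^{-h(s-1)}\prod_i\sum_{d\ge1}\frac{\Gamma^d}{(d-1)!}
\phi_i^{(d)}(\rho+\Gamma).
\end{align*}
The last sum equals $\Gamma\phi_i'(\rho+2\Gamma)$, which is at most
$\phi_i(\rho+3\Gamma)-\phi_i(0)$. Therefore
\begin{equation}\label{eq:cum}
|\cE^T_h(F_1;\dots;F_s)|_{\rho_{h-1},r}
\le(s-2)!\,4^{-h(s-1)}\prod_i|F_i^\psi|_{\frac34\rho_h,r}\qquad(s\ge2).
\end{equation}
For $s=1$ the same counting gives
$|\cE^T_h(F)|_{\rho_{h-1},r}\le|F|_{\frac34\rho_h,r}$.

A coefficient of given degree in $X$ depends only on the finitely many
coefficients of $F$ of no larger degree. By \eqref{eq:cum} its series converges
locally uniformly, which proves analyticity. The exponential identity holds for
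$yF$ as a Taylor series in $y$, and hence at $y=1$.

Now let $\|F^\psi\|_{(h)}\le\frac15$. Since $\cR'_h(F)$ maps constants to
constants, we may assume $Y=Y^\circ$. By \eqref{eq:cum},
\[
|\cR'_h(F)Y|_{\rho_{h-1},r}\le\sum_{s\ge0}5^{-s}\,|Y|_{\frac34\rho_h,r}
=\tfrac54|Y|_{\frac34\rho_h,r}.
\]
The choice $r=r_h=2r_{h-1}$ gives the first bound in \eqref{eq:step}. For the
second take $r=r_h/2$. Every monomial of $Y$ contains two factors $\psi$ or one
factor $X$, so $|Y|_{\frac34\rho_h,r_h/2}\le\frac9{16}|Y|_{\rho_h,r_h}$.
Finally $4\cdot\frac54\cdot\frac9{16}=\frac{45}{16}<2^{3/2}$.
\end{proof}

\section{Bounds for the effective potentials}\label{sec:bounds}

The goal of this section is the following estimate.

\begin{theorem}\label{thm:ind}
There is $\lambda_0>0$, depending only on $\chi$ and $\kappa$, such that for
$|\lambda|<\lambda_0$, $0\le h\le N$ and $t\in[0,\infty]$ the potential
$V_{h,t}$ is well defined, its coefficients are analytic in $\lambda$, and
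\begin{equation}\label{eq:ind}
\|U_{h,t}\|_{(h)}\le\tfrac1{10}.
\end{equation}
\end{theorem}

We first treat the two boundary cases $t=0$ and $h=N$. We then estimate the
right-hand side of \eqref{eq:heat}, and conclude by induction on $h$.

\subsection{The non-interacting potential}

Write $\int db\,(G_bO_b+B_bO_{5;b})=(\psi^+,\mathbf X\psi^-)$, with
$\mathbf X=\int d\beta\,X_\beta c_\beta$. By \eqref{eq:O}, $c_\beta$ consists
of a spin matrix of norm at most $1$, joining two sites within distance $a$ of
the site of $\beta$. At $t=0$ the integral \eqref{eq:Z} is Gaussian, and
\begin{equation}\label{eq:free}
V_{h,0}=-\Tr\log(1+g_h\mathbf X)
+\big(\psi^+,\mathbf X(1+g_h\mathbf X)^{-1}\psi^-\big)=T_h+P_h+E_h .
\end{equation}
Here $T_h=-\Tr g_h\mathbf X$ is the tadpole, and
\[
P_h=\tfrac12\int d\beta\,d\beta'\,\Pi_h(\beta,\beta')X_\beta X_{\beta'},\qquad
\Pi_h(\beta,\beta')=\Tr(g_hc_\beta g_hc_{\beta'}),
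\]
is the bubble. The rest, $E_h$, consists of the loops with at least three
vertices and the open chains with at least one. We also put
$\Pi^J_h(\ell,\beta')=\sum_\epsilon i\epsilon\,\Pi_h((\ell,\epsilon),\beta')$,
where $(\ell,\epsilon)$ is a $G$ label.

\begin{lemma}\label{lem:free}
The constant $r_0$ can be fixed so that $\|E_h\|^+_{(h)}\le\frac1{10}$ for
$0\le h\le N$. The kernel of $T_h$ is bounded by $C2^N$, and
\begin{equation}\label{eq:bub}
\|\Pi_h\|\le C(N-h),\qquad\|H_t*\Pi^J_h\|\le Ce^{-t/2}\theta_t^{1/16}.
\end{equation}
\end{lemma}

\begin{proof}
Constants in this proof do not depend on $r_0$. Let
$f^{(j)}(x)=2^je^{-\frac\kappa2\sqrt{2^j|x|}}$ and
$f=\sum_{j=h+1}^Nf^{(j)}$. By \eqref{eq:gdecay},
$w(x)|g_h(\pm x+u)|\le Cf(x)$ for $|u|\le2a$. Since
$\|f^{(j)}\|_{L^q}\le C2^{j(1-2/q)}$, we have $\|f\|_{L^1}\le C2^{-h}$,
$\|f\|_{L^{3/2}}\le C2^{-h/3}$ and $\|f\|_{L^\infty}\le C2^N$. The last of
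these bounds the tadpole.

The kernel of a chain with $p\ge1$ vertices has norm at most
$C^p\|f\|_{L^1}^{p-1}\le C^p2^{h(1-p)}$. By Young's inequality, the kernel of a
loop with $p\ge3$ vertices has norm at most
\[
C^pf^{*p}(0)\le C^p\|f\|^3_{L^{3/2}}\|f\|_{L^1}^{p-3}\le C^p2^{h(2-p)} .
\]
Hence $\|E_h\|^+_{(h)}\le(1+\rho_0^2)\sum_{p\ge1}(Cr_0)^p$, which is at most
$\frac1{10}$ for small $r_0$.

For fixed discrete indices, $w|\Pi_h|\le Cf^2$ as a function of the difference
of the sites. For $\alpha\in\{0,\frac18\}$,
\begin{equation}\label{eq:mom}
\int dx\,|x|^\alpha f(x)^2\le2\sum_{h<j\le j'\le N}2^j\int dx\,|x|^\alpha f^{(j')}(x)
\le C\sum_{h<j'\le N}2^{-\alpha j'} .
\end{equation}
The case $\alpha=0$ is the first bound in \eqref{eq:bub}.

For the second let $h<N$, place $\beta'$ at the origin, and put
$\varpi(x)=\Pi^J_h((x,\mu),\beta')$. Then
\[
H_t*\varpi=H_t\int dy\,\varpi(y)+\int dy\,\big(H_t(\cdot-y)-H_t\big)\varpi(y).
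\]
By \eqref{eq:H1}, \eqref{eq:H2} and \eqref{eq:mom} with $\alpha=\frac18$, it
suffices to show $|\int\varpi|\le C$. This is the familiar cancellation in the
two-dimensional bubble, also used in \cite[App.~C]{FMR}. By \eqref{eq:O}, for
some constant matrix $\omega$ with $|\omega|\le1$,
\[
\int dx\,\varpi(x)=i\int dk\,\tr\big[\hat g_h(k)\big(\gamma_\mu+O(a|k|)\big)
\hat g_h(k)\big(\omega+O(a|k|)\big)\big].
\]
The error terms contribute at most $C\int_{|k|\ge1/2}dk\,a|k|^{-1}\le C$. In
the main term,
\[
\hat g_h\gamma_\mu\hat g_h
=\frac{(1-\chi(2^{-h}|k|))^2}{(|s|^2+\mathsf m^2)^2}
\Big[(|s|^2\gamma_\mu-2s_\mu\slashed s)+2i\,\mathsf m\,s_\mu
+\mathsf m^2\gamma_\mu\Big].
\]
The first two terms in the bracket sum to zero over $\Lambda^*$, by the
symmetries $k_\mu\mapsto-k_\mu$ and $k_0\leftrightarrow k_1$. The third
contributes at most $C\int_{|k|\ge1/2}dk\,(|k|^{-4}+a^2)\le C$.
\end{proof}

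\subsection{The potential at the lattice scale}

Since $Z_{N,t}-1$ is nilpotent, $V_{N,t}$ is always defined. As in
\cite{M23,FMR}, we compute it by a Mayer expansion.

\begin{lemma}\label{lem:top}
For $|\lambda|\le c$ and $t\in[0,\infty]$ we have
$\|U_{N,t}\|^+_{(N)}\le C|\lambda|$.
\end{lemma}

\begin{proof}
The $z_b$ commute, so the logarithm of the sum in \eqref{eq:Z} is given by
connected graphs. With $u_{ij}=u_t(b_i,b_j)$,
\begin{gather*}
-U_{N,t}=\int db\,(\omega_1(b)-1)z_b+\sum_{n\ge2}\frac1{n!}
\int db_1\cdots db_n\,\omega_n(b_1,\dots,b_n)\,z_{b_1}\cdots z_{b_n},\\
\omega_n=e^{-\frac12\sum_iu_{ii}}\sum_{\mathcal G}\prod_{\{i,j\}\in\mathcal G}(e^{-u_{ij}}-1),
\end{gather*}
where $\mathcal G$ runs over the connected graphs on $\{1,\dots,n\}$.

The matrices $\gamma_\mu\pm1$ have rank one. So $O_b^2=0$, and only distinct
$b_i$ contribute. Since
$\sum_{b'}|u_t(b,b')|\le2|\lambda|\int dx\,g^A(x)\le2|\lambda|$, distinct $b_i$
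satisfy $\frac12\sum_{i,j}|u_{ij}|\le n|\lambda|$. Every connected graph
contains a spanning tree. Use $|e^{-u}-1|\le|u|e^{|u|}$ on the edges of the
tree and $1+|e^{-u}-1|\le e^{|u|}$ on the other pairs. This gives
\[
|\omega_1-1|\le C|\lambda|,\qquad
|\omega_n|\le e^{n|\lambda|}\sum_T\prod_{\{i,j\}\in T}|u_{ij}| .
\]
Now apply \eqref{eq:glue}. Each $z_b$ contributes
$Ca^{-1}(1+2ar_N)\rho_N^2\le C4^N$. By \eqref{eq:H1}, each line contributes
$|\lambda|a^2\|g^A\|\le C|\lambda|4^{-N}$. There are $n^{n-2}$ trees, so
\[
\|U_{N,t}\|^+_{(N)}\le C|\lambda|
+\sum_{n\ge2}\frac{n^{n-2}}{n!}C^n|\lambda|^{n-1}\le C|\lambda| .\qedhere
\]
\end{proof}

\subsection{The boson flow at a fixed scale}

\begin{lemma}\label{lem:flow}
Let $0<t<\infty$. If $V_{h,t}$ is defined and $\|U_{h,t}\|^+_{(h)}\le1$, then
\begin{equation}\label{eq:flow}
\|\partial_tV_{h,t}\|_{(h)}\le C|\lambda|e^{-t/2}
\big(4^{-h}\min\{4^N,\theta_t\}+\theta_t^{1/8}\big).
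\end{equation}
\end{lemma}

\begin{proof}
Write $|\cdot|=|\cdot|_{\rho_h,r_h}$ and $V=V_{h,t}=F+T_h+P_h$, where
$F=E_h+U_{h,t}$. We have $|F^\circ|_{\rho_h,2r_h}\le2\cdot4^h$. Using
\eqref{eq:cauchy} once or twice, with the radii $r_h<\frac32r_h<2r_h$, we get
\[
|\partial F|\le C2^h,\qquad|\partial\partial F|\le C .
\]
By \eqref{eq:tad},
$\partial_\ell T_h=a\tau_\mu\sum_\epsilon i\epsilon G_{\ell,\epsilon}$, and
$a|\tau_\mu|\le C$ by Lemma \ref{lem:free}. So $T_h$ obeys the same two bounds.
For the bubble,
\[
\partial_\ell P_h=(\Pi^J_hX)_\ell
+a\sum_\epsilon i\epsilon\,G_{\ell,\epsilon}(\Pi_hX)_{\ell,\epsilon}.
\]
Note that $ar_h\|\Pi_h\|\le C2^{h-N}(N-h)\le C$. Hence the second term has norm
at most $C2^h$. Every non-constant term of $\partial\partial P_h$ consists of
$\Pi_h$ and one or two factors $aX$, so also
$|(\partial\partial P_h)^\circ|\le C$. For the term $\Pi^J_hX$ we use the
second bound in \eqref{eq:bub}. Altogether,
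\[
|(\partial\partial V)^\circ|\le C,\qquad
|H_{t/2}*\partial V|\le C2^he^{-t/4}\theta_t^{1/16}.
\]
By \eqref{eq:heat},
\[
4^h\|\partial_tV\|_{(h)}\le|\lambda|\,\|H_t\|_{L^\infty}|(\partial\partial V)^\circ|
+|\lambda|\,|H_{t/2}*\partial V|^2 ,
\]
and \eqref{eq:flow} follows from \eqref{eq:H1}.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem \ref{thm:ind}]
For small $\lambda_0$, Lemma \ref{lem:top} gives
$\|U_{N,t}\|^+_{(N)}\le\frac1{10}$, which settles $h=N$. Let $h<N$, and assume
the theorem at all scales $j>h$, for all $t$.

Since $V_{j,0}^\psi=E_j^\psi$, Lemma \ref{lem:free} and \eqref{eq:ind} give
\[
\|(V_{j,0}+yU_{j,t})^\psi\|_{(j)}\le\tfrac15\qquad(j>h,\ 0\le y\le1).
\]
So Lemma \ref{lem:step} applies to all these functionals. In particular
$V_{h,t}=\cR_{h+1}(V_{h+1,t})$ is well defined and $e^{-V_{h,t}}=Z_{h,t}$. Its
coefficients are analytic in $\lambda$, continuous in $t\in[0,\infty]$ and
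smooth for $t<\infty$. For $h\le j<N$ we have
\[
U_{j,t}=\int_0^1dy\,\cR'_{j+1}(V_{j+1,0}+yU_{j+1,t})\,U_{j+1,t},
\]
so $\|U_{j,t}\|^+_{(j)}\le\frac12$ by the first bound in \eqref{eq:step}. Thus
Lemma \ref{lem:flow} applies at every scale $j\ge h$, \emph{including} $j=h$.

Fix $0<t<\infty$, and let $j$ be the least integer in $[h,N]$ with
$4^j\ge\min\{4^N,\theta_t\}$. By \eqref{eq:flow},
\[
\|\partial_tV_{j,t}\|_{(j)}\le C|\lambda|e^{-t/2}\theta_t^{1/8}.
\]
By minimality, either $j=h$ or $4^{j-1}<\theta_t$. In both cases
$2^{\frac32(j-h)}\le(4\theta_t)^{3/4}$. For $h<i\le j$ the chain rule gives
$\partial_tV_{i-1,t}=\cR'_i(V_{i,t})\,\partial_tV_{i,t}$. So, by the second
bound in \eqref{eq:step},
\[
\|\partial_tV_{h,t}\|_{(h)}\le2^{\frac32(j-h)}\|\partial_tV_{j,t}\|_{(j)}
\le C|\lambda|e^{-t/2}\theta_t^{7/8}.
\]
The right-hand side is integrable over $(0,\infty)$. Hence
$\|U_{h,t}\|_{(h)}\le C|\lambda|$ for all $t\in[0,\infty]$, with $C$
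independent of $h$ and of $\lambda_0$. Taking $\lambda_0\le1/(10C)$ closes the
induction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Write $V=V_{0,\infty}=T_0+P_0+E_0+U$, where $U=U_{0,\infty}$.

\subsection{Bounds for the kernels}

\paragraph{Powers of the coupling.}
Expand $V_{0,t}=\sum_{j\ge0}\lambda^jV^{[j]}_t$. We claim that $V^{[j]}_t$ has
degree at most $2j+2$ in $\psi$. For $j=0$ this follows from \eqref{eq:free}.
For $j\ge1$ we have $V^{[j]}_0=0$, and \eqref{eq:heat} expresses
$\partial_tV^{[j]}$ through $\partial\partial V^{[j-1]}$ and the products
$\partial V^{[i]}\,\partial V^{[j-1-i]}$. The claim follows by induction.

So a kernel $U_{n,p}$ of $U$, with $2n$ legs $\psi$ and $p$ legs $X$, vanishes
at $\lambda=0$ to order at least $\max\{1,n-1\}$. If $n+p\ge1$, Theorem
\ref{thm:ind} bounds its norm by $r_0^{-p}$ on the disc $|\lambda|<\lambda_0$.
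The Schwarz lemma gives
\begin{equation}\label{eq:Ukernel}
\|U_{n,p}\|\le r_0^{-p}\,(|\lambda|/\lambda_0)^{\max\{1,n-1\}} .
\end{equation}

\paragraph{The fermion source.}
Completing the square in \eqref{eq:W} gives
\begin{equation}\label{eq:shift}
\cW=(\varphi,\psi)-(\varphi^+,g\varphi^-)
+V(\psi^+-\varphi^+g,\ \psi^--g\varphi^-,\ X).
\end{equation}
In exponentiated form this identity is polynomial in $g$, so it does not
require $g$ to be invertible. Since $\|g\|\le C$, by \eqref{eq:glue} the
substitution costs at most a factor $C$ for each fermionic leg.

The kernels of $E_0$ have $n\le1$, at least one leg $X$, and norm at most
$r_0^{-p}$ if there are $p$ such legs. The first two terms in \eqref{eq:shift}
have $n=1$, at least one leg $\varphi$, and bounded norm. The terms $T_0,P_0$
do not contribute if $n>0$ or $p+p'>2$. In that case we therefore have, for
$0\le\lambda<\lambda_0$,
\begin{equation}\label{eq:sharp}
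\|W_{q,q';\tilde q,\tilde q';p;p'}\|\le C^{n+p+p'}\times
\begin{cases}
\lambda^{\max\{1,n-1\}}&\text{if }\tilde q=\tilde q'=p=p'=0,\\
\lambda^{\max\{0,n-1\}}&\text{otherwise.}
\end{cases}
\end{equation}
This implies \eqref{eq:main1} for small $\lambda_\star$. In the first case
$n=q$. There is nothing to do for $n\le2$, and for $n\ge3$ we use
$C^n\lambda^{n-1}\le(C\lambda^{1/5})^n\lambda^{2n/5}$. In the second case, for
$n\ge1$ we use $C^n\lambda^{n-1}=C(C\lambda^{3/4})^{n-1}\lambda^{(n-1)/4}$.

\paragraph{Tadpoles and bubbles.}
The kernel $W_{0,0;0,0;0;1}$ vanishes by \eqref{eq:tad}. By
\eqref{eq:Ukernel}, the other kernels with $n=0$ and $p+p'\in\{1,2\}$ differ
from those of $T_0+P_0$ by at most $C\lambda$ in norm. Lemma \ref{lem:free}
gives the bounds $C2^N$ and $CN$, and also
\[
\|g^A*\Pi_0\|\le2\int_0^\infty dt\,\|H_t*\Pi^J_0\|\le C .
\]
Since $\|g^A\|\le C$, this proves \eqref{eq:main3} and the last two claims in
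\eqref{eq:main2}.

\paragraph{The vacuum energy.}
Evaluate \eqref{eq:heat} at $h=0$ and at zero fields. The quadratic term
vanishes by Lemma \ref{lem:heat}. The constant term of
$\partial\partial V_{0,t}$ is built from the $GG$ kernel and from $a$ times the
$G$ kernel. By Lemma \ref{lem:free} and Theorem \ref{thm:ind}, its norm is at
most $CN$. Since $V_{0,0}$ has no constant term,
\[
|\mathcal F|\le C\lambda N\int_0^\infty dt\,e^{-t}\min\{4^N,\theta_t\}
\le C\lambda N^2\le C\lambda2^{2N}.
\]
This completes the proof of Item 1.

\subsection{Correlation functions}

By \eqref{eq:shift}, $\hat S=\hat g-\hat g\,\hat W\hat g$, where $\hat W(k)$ is
the Fourier transform of $W_{1,1;0,0;0;0}$. We have $|\hat W(k)|\le C\lambda$
by \eqref{eq:sharp}. Also $|\hat g(k)|\le C/(1+|k|)$, by Lemma \ref{lem:prop}
and because $\hat g$ vanishes for $|k|\le\frac12$. This proves
\eqref{eq:main4}.

Recall that $\delta/\delta J_\ell=\e\,\partial_\ell$. Similarly
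$\delta/\delta B_\ell=\e\,\partial^5_\ell$, with
$\partial^5_\ell=\sum_\epsilon i\epsilon\,\delta/\delta B_{\ell,\epsilon}$. At
zero fields define
\begin{equation}\label{eq:Bdef}
\fB_{\mu\nu}(p)=\int dx\,e^{-ipx}\,\partial_{x,\mu}\partial_{0,\nu}V_{0,0},\qquad
\fB_{5;\mu\nu}(p)=\int dx\,e^{-ipx}\,\partial_{x,\mu}\partial^5_{0,\nu}V_{0,0}.
\end{equation}
The differences in \eqref{eq:main5} are $\lambda$ times the same expressions
with $U$ in place of $V_{0,0}$. By \eqref{eq:Ukernel} they are at most
$C\lambda^2$, which proves \eqref{eq:main5}. The limits \eqref{eq:main6} and
\eqref{eq:main7} concern the free theory, and are computed in Appendix
\ref{app:bubble}. \qed

\appendix

\section{Bounds for the propagators}\label{app:prop}

\begin{proof}[Proof of Lemma \ref{lem:prop}]
\emph{Fermions.} From $\sin^2u+(1-\cos u)^2=2(1-\cos u)$ we get
$|s|^2+(\frac a2|\sigma|^2)^2\ge|\sigma|^2$. Since $a|m_N|\le\frac12$ and
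$|\sigma(k)|\ge\frac2\pi|k|$,
\[
D^*D=|s|^2+\mathsf m^2\ge(1+am_N)|\sigma|^2\ge\tfrac2{\pi^2}|k|^2 .
\]
So $|\hat g^{(h)}|\le C2^{-h}$. Its support lies in
$2^{h-2}\le|k|\le C2^h$, which contains at most $C4^hL^2$ points of
$\Lambda^*$. Thus $\int dk\,|\hat g^{(h)}|\le C2^h$. A Gram representation in
$L^2(dk;\mathbb C^2)$ is given by
\[
u_{x,s}=e^{ikx}|\hat g^{(h)}|^{1/2}\,\mathbf e_s,\qquad
u'_{y,s'}=e^{iky}|\hat g^{(h)}|^{-1/2}\hat g^{(h)}\,\mathbf e_{s'},
\]
where $\mathbf e_1,\mathbf e_2$ is the standard basis and both vectors are zero
where $\hat g^{(h)}=0$.

The gradient of $D$ is bounded for $|\operatorname{Im}k|\le a^{-1}$. So
$D^{-1}$ is analytic and bounded by $C2^{-h}$ in a complex
$c2^h$-neighbourhood of the support. Cauchy's estimate and the Gevrey property
of $\chi$ give
$|\partial^n_{k_\mu}\hat g^{(h)}|\le C^{n+1}n!^2\,2^{-h(n+1)}$. On
$a\mathbb Z^2$, integrating by parts $n$ times bounds the propagator by
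$C^{n+1}n!^2\,2^h(2^h|x|)^{-n}$. The choice
$n=\lfloor c\sqrt{2^h|x|}\rfloor$ gives $C2^he^{-2\kappa\sqrt{2^h|x|}}$ for
some $\kappa>0$; compare \cite[App.~A]{GMR}. Summing over periods, with
$2^hL\ge1$, gives \eqref{eq:gdecay}.

\emph{Bosons.} Write $H_t=e^{-tM^2}p_t$, and recall that $M\ge1$. Comparing
Fourier transforms shows that $a^2p_t$ is the law modulo $L$ of
$Y=a(n_0-n_0',n_1-n_1')$, where $n_0,n_0',n_1,n_1'$ are independent Poisson
variables of mean $\nu=t/a^2$. Hence $0\le p_t\le4^N$. The Fourier sum also
gives $p_t\le(L^{-1}+Ct^{-1/2})^2\le C\theta_t$. Next,
\[
\langle e^{\pm Y_\mu/2}\rangle=e^{2\nu(\cosh(a/2)-1)}\le e^{t/2},\qquad
w(Y)^2\le C\sum_{\mu,\pm}e^{\pm Y_\mu/2}.
\]
So $\int p_tw^2\le Ce^{t/2}$, and \eqref{eq:H1} follows.

The Poisson law satisfies
$\sum_n|P(n)-P(n-1)|=\langle|1-n/\nu|\rangle\le\nu^{-1/2}=a/\sqrt t$. Adding up
along a lattice path,
\[
\|p_t(\cdot-y)-p_t\|_{L^1}\le2\min\{1,|y|/\sqrt t\}\le2(|y|/\sqrt t)^{1/4}.
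\]
Also $\int|p_t(\cdot-y)-p_t|\,w^2\le Cw(y)^2e^{t/2}$. The Cauchy--Schwarz
inequality now gives \eqref{eq:H2}.
\end{proof}

\section{The non-interacting bubbles}\label{app:bubble}

We prove \eqref{eq:main6} and \eqref{eq:main7}, in the original units. As in
\cite[Sect.~5.2]{FMR}, we determine the bubble up to a constant, and then fix
the constant by the Ward identity.

\paragraph{Formulas and limits.}
Let
\begin{align*}
v_\mu(k',k)&=\tfrac12(\gamma_\mu-1)e^{-iak_\mu}+\tfrac12(\gamma_\mu+1)e^{iak'_\mu},\\
\Theta_\mu(k)&=\tfrac12(\gamma_\mu-1)e^{-iak_\mu}-\tfrac12(\gamma_\mu+1)e^{iak_\mu}.
\end{align*}
Insert \eqref{eq:free} in \eqref{eq:Bdef}, and use
$\gamma_\nu\gamma_5=i\sum_\alpha\varepsilon_{\nu\alpha}\gamma_\alpha$. The
result is
\begin{align}
\fB_{\mu\nu}(p)&=\int dk\,\tr\big[a\delta_{\mu\nu}\,\hat g(k)\Theta_\nu(k)
-\hat g(k+p)v_\mu(k+p,k)\hat g(k)v_\nu(k,k+p)\big],\label{eq:B}\\
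\fB_{5;\mu\nu}(p)&=iZ^5_N\sum_\alpha\varepsilon_{\nu\alpha}\fB'_{\mu\alpha}(p),\quad
\fB'_{\mu\nu}(p)=-\int dk\,\tr\big[\hat g(k+p)v_\mu(k+p,k)\hat g(k)\gamma_\nu\big].
\label{eq:B5}
\end{align}
These formulas make sense for every real $p$. They are Riemann sums of
continuous functions, so they converge to integrals as $L\to\infty$. For
$p\ne0$ the integrands are dominated by $C|k|^{-1}|k+p|^{-1}$, uniformly in
$m_N$ and $M$. So the other two limits replace $\hat g$ by
$S=D^{-1}|_{m_N=0}$, and $Z^5_N$ by $1$.

From now on $\fB,\fB'$ denote the limits. They depend only on $ap$, so we set
$a=1$ and $\int dk=\int_{(-\pi,\pi]^2}d^2k/(2\pi)^2$. It remains to prove that
\begin{equation}\label{eq:goal}
\fB_{\mu\nu}(p),\ \fB'_{\mu\nu}(p)
=\frac1\pi\Big(\delta_{\mu\nu}-\frac{p_\mu p_\nu}{|p|^2}\Big)+O(|p|^{1/2}).
\end{equation}
Both functions are bounded for $|p|\ge\frac14$, so we assume $0<|p|<\frac14$.

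\paragraph{The Ward identity.}
Directly from the definitions,
\begin{gather*}
-i\sum_\mu\sigma_\mu(p)v_\mu(k+p,k)=D(k+p)-D(k),\\
v_\nu(k,k+p)-v_\nu(k-p,k)=-i\sigma_\nu(p)\Theta_\nu(k).
\end{gather*}
By the first identity,
$-i\sum_\mu\sigma_\mu(p)S(k+p)v_\mu(k+p,k)S(k)=S(k)-S(k+p)$. Insert this in
\eqref{eq:B} and \eqref{eq:B5}, shift $k$ in the term containing $S(k+p)$, and
use the second identity. We get
\begin{equation}\label{eq:WI}
\sum_\mu\sigma_\mu(p)\fB_{\mu\nu}(p)=\sum_\mu\sigma_\mu(p)\fB'_{\mu\nu}(p)=0 .
\end{equation}

\paragraph{The regular part.}
Let $S_0(k)=i\chi(|k|)\slashed k/|k|^2$. Since $D$ is smooth and
$D(k)=-i\slashed k+O(|k|^2)$, we have $|S-S_0|\le C$ and
$|\nabla(S-S_0)|\le C/|k|$. The vertices are smooth, with
$v_\mu(k',k)=\gamma_\mu+O(|k|+|k'|)$.

Let $\Phi(k,p)$ be the trace with two propagators in \eqref{eq:B} or in
\eqref{eq:B5}, minus $\tr[S_0(k+p)\gamma_\mu S_0(k)\gamma_\nu]$. It is a sum of
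terms which each contain a factor $S-S_0$ or $v-\gamma$. Hence
$|\Phi(k,p)|\le C(|k|^{-1}+|k+p|^{-1})$ everywhere, and
$|\nabla_p\Phi(k,p)|\le C|k|^{-2}$ for $|k|\ge2|p|$. Splitting the integral at
$|k|=2|p|$ gives
\[
\int dk\,|\Phi(k,p)-\Phi(k,0)|\le C|p|\log(1/|p|)\le C|p|^{1/2}.
\]
The tadpole in \eqref{eq:B} does not depend on $p$. So, up to a constant and an
error $O(|p|^{1/2})$, both $\fB_{\mu\nu}$ and $\fB'_{\mu\nu}$ equal
\[
I_{\mu\nu}(p)=\int dk\,\chi(|k|)^2\,
\frac{\tr[(\slashed k+\slashed p)\gamma_\mu\slashed k\gamma_\nu]}{|k|^2|k+p|^2}.
\]
Here we have also replaced $\chi(|k+p|)$ by $\chi(|k|)$. This costs $O(|p|)$,
because their difference is $O(|p|)$ and vanishes for $|k|\le\frac14$.

\paragraph{The singular part.}
Identify vectors with complex numbers, $k=k_0+ik_1$, and let
\[
Q(z)=\begin{pmatrix}\operatorname{Re}z&\operatorname{Im}z\\
\operatorname{Im}z&-\operatorname{Re}z\end{pmatrix}.
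\]
Then $\tr[\slashed q\gamma_\mu\slashed k\gamma_\nu]
=2(q_\mu k_\nu+q_\nu k_\mu-\delta_{\mu\nu}\,q\cdot k)=2Q_{\mu\nu}(qk)$, so
\[
I(p)=\frac1{2\pi^2}\,Q\Big(\int d^2k\,\frac{\chi(|k|)^2}{\bar k(\bar k+\bar p)}\Big).
\]
By the geometric series, the mean of $1/(\bar k(\bar k+\bar p))$ over a circle
centred at $0$ is zero if the radius exceeds $|p|$, and is $-1/\bar p^2$ if the
radius is less than $|p|$. So the integral equals
$-\pi|p|^2/\bar p^2=-\pi p^2/|p|^2$, and
\[
I_{\mu\nu}(p)=\frac{\delta_{\mu\nu}}{2\pi}-\frac{p_\mu p_\nu}{\pi|p|^2}.
\]
Thus each of $\fB,\fB'$ satisfies \eqref{eq:goal} up to an additive constant
matrix $c_{\mu\nu}$. Since $\sigma(p)=p+O(|p|^2)$, \eqref{eq:WI} gives
$\sum_\mu p_\mu c_{\mu\nu}=O(|p|^{3/2})$ as $p\to0$. Hence $c_{\mu\nu}=0$. This
proves \eqref{eq:goal}, and with it \eqref{eq:main6} and \eqref{eq:main7}. \qed

\end{document}
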